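\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\bA}{\mathbb A}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{\mathrm Y}
\newcommand{\End}{\mathrm{End}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the Bethe eigenvector theorem\\
for higher transfer matrices of supersymmetric spin chains}
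\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lu's theorem that on-shell Bethe vectors of the $\gl_{m|n}$ XXX spin chain are eigenvectors of all higher transfer matrices, with eigenvalues given by a factorized difference operator. After a triangular change of basis in the auxiliary space, the two sides of the eigenvalue equation become supertraces of products $GH$ and $HG$, and the Bethe ansatz equation makes them equal. There is no induction on the rank, and all parity sequences are treated at once.
\end{abstract}

\section{Introduction}

The XXX spin chain associated with the Lie superalgebra $\gl_{m|n}$ has an infinite family of commuting transfer matrices, and the Bethe ansatz offers explicit candidates for their common eigenvectors. The purpose of this paper is to prove, by a direct argument, that the candidates are indeed eigenvectors.

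Put $N=m+n$. Let $T(u)$ be the generating matrix of the super Yangian of $\gl_{m|n}$, and let $Q=\mathrm{diag}(Q_1,\dots,Q_N)$. The $k$-th transfer matrix $\mathscr T_{k,Q}(u)$ is a supertrace over the $k$-th exterior power of $\C^{m|n}$. Molev and Ragoucy \cite[Theorem 2.13]{MR14} showed that these series are the coefficients of a quantum Berezinian,
\begin{equation}\label{eq:ber}
\mathrm{Ber}\big(1-T^\dag(u)Qe^{-\pa_u}\big)=\sum_{k\gge0}(-1)^k\mathscr T_{k,Q}(u)e^{-k\pa_u},
\end{equation}
where $\dag$ denotes the supertranspose and $\mathscr T_{0,Q}(u)=1$.

For $k=1$, the eigenvector property goes back to Kulish and Reshetikhin \cite{KR83} for $n=0$, and was proved by Belliard and Ragoucy \cite{BR08} for all $m,n$. Other approaches to $k=1$ use Drinfeld currents \cite{FKPR,HLPRS} or zero modes \cite{LPR}. For arbitrary $k$, the case $n=0$ is due to Mukhin, Tarasov and Varchenko \cite{MTV06}. The supersymmetric statement was conjectured in \cite{LM21b}, with eigenvalues of the form found by Tsuboi \cite{Tsu97}, and was proved by Lu \cite{Lu23}.

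The statement is as follows. Let $v$ be a highest weight vector with $T_{aa}(u)v=\zeta_a(u)v$. Set $\ka_a=1$ for even indices $a$ and $\ka_a=-1$ for odd ones. Take parameters $\bm t=(t_1,\dots,t_r)$, each with a colour in $\{1,\dots,N-1\}$. Let $y_a(u)$ be the monic polynomial whose roots are the parameters of colour $a$, so that $y_0=y_N=1$, and put
\begin{equation}\label{eq:X}
\mathscr X^a(u)=Q_a\zeta_a(u)\frac{y_{a-1}(u+\ka_a)\,y_a(u-\ka_a)}{y_{a-1}(u)\,y_a(u)}.
\end{equation}
If $\bm t$ solves the Bethe ansatz equation \eqref{eq:bae}, then the Bethe vector $\bB(\bm t)v$ satisfies
\begin{equation}\label{eq:main}
\mathrm{Ber}\big(1-T^\dag(u)Qe^{-\pa_u}\big)\,\bB(\bm t)v
=\bB(\bm t)v\;\big(1-\mathscr X^1(u)e^{-\pa_u}\big)^{\ka_1}\cdots\big(1-\mathscr X^N(u)e^{-\pa_u}\big)^{\ka_N}.
\end{equation}
See Theorem \ref{thm:xxx} and Corollary \ref{cor:ber}. Both follow from an off-shell identity, Theorem \ref{thm:tech}.

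The proofs in \cite{MTV06,Lu23}, which are the only ones we know for general $k$, proceed by nested Bethe ansatz. They split the fused monodromy matrix into blocks, derive exchange relations for the blocks, and follow the unwanted terms through an induction on the rank. In addition, \cite{Lu23} takes \cite{MTV06} as its base case, by means of an isomorphism between the Yangians of $\gl_{m|n}$ and $\gl_{n|m}$.

We use none of these steps. Instead we change the basis in the tensor product of all auxiliary spaces, those of the transfer matrix together with those of the Bethe vector. In the new basis the Bethe vector is a single matrix entry, and a tensor factor in which the row and column indices agree contributes only a scalar (Lemma \ref{lem:local}). For the factors belonging to the transfer matrix, these scalars are the functions \eqref{eq:X}. For the factors belonging to the Bethe vector, they are the two sides of the Bethe ansatz equation. Apart from the defining relations and the Yang--Baxter equation, the only fact we quote is the classical product formula for the antisymmetrizer. Formula \eqref{eq:ber} serves only to restate the result as \eqref{eq:main}.

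Several ingredients have a history. The change of basis is a normalization of the factorizing $F$-matrix of Maillet and Sanchez de Santos \cite{MS}, extended to higher rank in \cite{ABFR} and to $\gl_{m|n}$ in \cite{ZYZ}. Those papers apply it to the sites of the chain, and their ``diagonal dressing'' is the model for Lemma \ref{lem:local}. Aganagic and Okounkov \cite{AO} express Bethe vectors as matrix elements involving a distinguished eigenvector in an auxiliary space. Corollary \ref{cor:product} is a relative of the coproduct formula for Bethe vectors \cite{TV}, and our operator $G$ is modelled on the twist between the standard and Drinfeld coproducts, cf.\ \cite{EKP}. The idea that Bethe equations make a functional vanish on twisted commutators is due to Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, who used it for the first Hamiltonian of the quantum toroidal $\gl_1$ model.

Our argument applies to any ordering of the even and odd indices, and it gives a closed formula \eqref{eq:offshell} for the unwanted terms. The results of \cite{Lu23} on Gaudin models are obtained there from \eqref{eq:main} by a classical limit, and we do not repeat that step.

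Section \ref{sec:pre} fixes the notation. The results are stated in Section \ref{sec:xxx} and proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basics}
Let $V=\C^{m|n}$ have a homogeneous basis $\mathbf v_1,\dots,\mathbf v_N$, with the parities in any order, and let $\ka_a=(-1)^{|\mathbf v_a|}$. All tensor products obey the usual sign rule. We write $E_{ab}$ for the matrix units, $\str\,E_{ab}=\ka_a\delta_{ab}$ for the supertrace, and $P=\sum_{a,b}\ka_bE_{ab}\otimes E_{ba}$ for the super flip.

Auxiliary spaces are indexed by \emph{labels}. A label $i$ carries a copy $V_i$ of $V$ and a variable $x_i$, and a superscript $(i)$ indicates action on $V_i$. A \emph{word} $\si$ is a finite sequence of distinct labels, and $\bar\si$ is the reversed word. The space $V_\si=\bigotimes_{i\in\si}V_i$ depends only on the set of letters of $\si$. Operators are extended by the identity to larger tensor products.

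An \emph{index} $\bm b$ assigns a number $b_i\in\{1,\dots,N\}$ to each letter $i$. The corresponding projector is $\Pi_{\bm b}=\prod_iE^{(i)}_{b_ib_i}$. The \emph{weight} of $\bm b$ is $\sum_i\epsilon_{b_i}$, where $\epsilon_1,\dots,\epsilon_N$ is the standard basis of $\Z^N$.

\subsection{Super Yangian}\label{sec:yangian}
The matrices
\[
R_{ij}=1+\frac{P^{(ij)}}{x_i-x_j}
\]
preserve weights and satisfy $R_{ij}R_{il}R_{jl}=R_{jl}R_{il}R_{ij}$ and $R_{ij}R_{ji}=1-(x_i-x_j)^{-2}$. The super Yangian $\Y$ is generated by the coefficients of series $T_{ab}(u)\in\delta_{ab}+u^{-1}\Y[[u^{-1}]]$. The matrix $T(u)=\sum_{a,b}E_{ab}\otimes T_{ab}(u)$ is even, and the defining relation is
\begin{equation}\label{eq:rtt}
R_{ij}T_iT_j=T_jT_iR_{ij},\qquad T_i=T^{(i)}(x_i).
\end{equation}

Let $\Y_+$ be the left ideal generated by the coefficients of $T_{ab}(u)$ with $a>b$. The entries of \eqref{eq:rtt} give
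\begin{align*}
(u-w)[T_{ab}(u),T_{cc}(w)]&=\pm\big(T_{cb}(w)T_{ac}(u)-T_{cb}(u)T_{ac}(w)\big)\\
&=\pm\big(T_{ac}(u)T_{cb}(w)-T_{ac}(w)T_{cb}(u)\big).
\end{align*}
So this commutator has coefficients in $\Y_+$ if $a>c$ or $c>b$, and it vanishes if $a=b=c$. This covers all cases with $a\gge b$. Hence right multiplications by the series $T_{cc}(u)$ define commuting endomorphisms of the left module $\Y/\Y_+$.

Throughout, $M$ is a $\Y$-module and $v\in M$ is an even vector such that
\begin{equation}\label{eq:sing}
T_{ab}(u)v=0\quad(a>b),\qquad T_{aa}(u)v=\zeta_a(u)v.
\end{equation}
We treat two settings simultaneously.
\begin{itemize}
\item[(A)] \emph{The universal setting.} Here $M=\Y/\Y_+$, $v=1$, and $\zeta_a(u)$ is right multiplication by $T_{aa}(u)$. Identities in this setting pass to every highest weight $\Y$-module.
\item[(B)] \emph{Spin chains.} Here $M=M_1(z_1)\otimes\cdots\otimes M_\ell(z_\ell)$. Each $M_j$ is a $\gl_{m|n}$-module of highest weight $(\Lambda_j^1,\dots,\Lambda_j^N)$, and $T_{ab}(u)$ acts on $M_j(z_j)$ as $\delta_{ab}+\ka_be_{ba}/(u-z_j)$. The vector $v$ is the tensor product of the highest weight vectors; shifting the grading of $M$ if necessary, we take it to be even. We multiply $T(u)$ by $\prod_j(u-z_j)$. Then $T(u)$ is a polynomial, and $\zeta_a(u)=\prod_j(u-z_j+\ka_a\Lambda_j^a)$.
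\end{itemize}

All $M$-valued functions below are fractions whose denominators are products of polynomials of degree one. The numerators are polynomials in setting (B), and formal Laurent series in the inverses of the variables in setting (A). In both settings, multiplication by a nonzero polynomial is injective on numerators, and a numerator which vanishes at $x_i=x_j$ is divisible by $x_i-x_j$. Thus poles have their usual meaning.

\subsection{Fusion procedure}
For a word $\si=(i_1,\dots,i_p)$, put $T_\si=T_{i_1}\cdots T_{i_p}$. Let $\tau$ be another word in the same letters. Pass from $\tau$ to $\si$ by a shortest sequence of interchanges of neighbours, and multiply on the left by $R_{ij}$ at each step $\cdots ij\cdots\to\cdots ji\cdots$. By the Yang--Baxter equation, the resulting product $R_{\si\leftarrow\tau}$ does not depend on the sequence. It has one factor for each pair of letters ordered differently in $\si$ and $\tau$. We have
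\[
R_{\si\leftarrow\tau}T_\tau=T_\si R_{\si\leftarrow\tau},
\]
and $R_{\rho\leftarrow\si}R_{\si\leftarrow\tau}=R_{\rho\leftarrow\tau}$ whenever no pair of letters occurs in both factors.

Fix $k\gge1$ and the word $\om=(1',\dots,k')$, and set $x_{p'}=u-p+1$. We use the identity
\[
\prod_{1\lle p<q\lle k}\Big(1-\frac{(p\;q)}{q-p}\Big)=\sum_{\pi\in S_k}\mathrm{sign}(\pi)\,\pi
\]
in $\C[S_k]$, where the pairs are ordered lexicographically; see \cite[Proposition 1.6.2]{Mol07}. It says that
\begin{equation}\label{eq:fusion}
R_{\om\leftarrow\bar\om}=k!\,\bA,
\end{equation}
where $\bA$ is the antisymmetrizer on $V_\om$. Hence $T_\om$ preserves the image $V^{\wedge k}$ of $\bA$.

\section{XXX spin chains}\label{sec:xxx}

\subsection{Higher transfer matrices}
Let $Q=\mathrm{diag}(Q_1,\dots,Q_N)$ be any diagonal matrix. We write $Q_\om$ for $Q^{\otimes k}$ acting on $V_\om$. On vectors of weight $\nu$ it is the scalar $Q^\nu=\prod_aQ_a^{\nu_a}$. With $\str_\wedge$ denoting the supertrace over $V^{\wedge k}$, the $k$-th \emph{transfer matrix} is
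\[
\mathscr T_{k,Q}(u)=\str_\wedge(Q_\om T_\om).
\]

\subsection{Off-shell Bethe vectors}
Let $I=\{1,\dots,r\}$. Subsets of $I$ are regarded as increasing words, and $x_i=t_i$ for $i\in I$. Fix \emph{colours} $1\lle a_1\lle\cdots\lle a_r<N$, and write $\bm a=(a_i)$ and $\bm a^+=(a_i+1)$. A colour $a$ is \emph{even} if $\ka_a=\ka_{a+1}$, and \emph{odd} otherwise. The \emph{Bethe vector} is $\bB(\bm t)v$, where
\begin{equation}\label{eq:B}
\bB(\bm t)=\str_{V_I}\Big(T_I\,R_{I\leftarrow\bar I}\,E^{(1)}_{a_1+1,a_1}\cdots E^{(r)}_{a_r+1,a_r}\Big)
\prod_{i<j,\ a_i=a_j}\Big(1+\frac{\ka_{a_i+1}}{t_j-t_i}\Big)^{-1}.
\end{equation}
This is the element $\bB_{\bm\xi}(\bm t)$ of \cite[Section 3.2]{Lu23}, where $\xi^a$ is the number of labels of colour $a$.

\subsection{Main technical result}
For distinct $i,j\in I$, set
\[
f_{ij}=\begin{cases}
1+\ka_{a_i}/(t_i-t_j)&\text{if $a_j=a_i$ and this colour is even},\\
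1-\ka_{a_j}/(t_i-t_j)&\text{if $a_j=a_i+1$},\\
1&\text{otherwise},
\end{cases}
\]
and define
\[
\mathscr I_i=Q_{a_i+1}\zeta_{a_i+1}(t_i)\prod_{j\ne i}f_{ij}-Q_{a_i}\zeta_{a_i}(t_i)\prod_{j\ne i}f_{ji}.
\]
Call $\bm c=(c_1,\dots,c_k)$ \emph{admissible} if $1\lle c_1\lle\cdots\lle c_k\lle N$ and no value $c$ with $\ka_c=1$ is repeated. With $\mathscr X^a$ as in \eqref{eq:X}, put
\[
\mathscr E_k(u)=\sum_{\bm c\text{ admissible}}\ \prod_{p=1}^k\ka_{c_p}\mathscr X^{c_p}(u-p+1).
\]
Call a function \emph{regular} if its denominator can be built from the factors $t_i-t_j$ with $|a_i-a_j|\lle1$ and the factors $u-p-t_i$ with $0\lle p<k$.

\begin{thm}\label{thm:tech}
In both settings {\rm(A)} and {\rm(B)}, the function $\bB(\bm t)v$ is regular, and there are regular $M$-valued functions $\mathscr U_i$ such that
\[
\mathscr T_{k,Q}(u)\,\bB(\bm t)v=\mathscr E_k(u)\,\bB(\bm t)v+\sum_{i\in I}\mathscr I_i\,\mathscr U_i.
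\]
\end{thm}

The proof occupies Section \ref{sec:proof}.

\subsection{Main results for XXX spin chains}
Consider setting (B). A point $\bm t\in\C^r$ is \emph{off-diagonal} if $t_i\ne t_j$ whenever $i\ne j$ and $|a_i-a_j|\lle1$. The \emph{Bethe ansatz equation} is the system
\begin{equation}\label{eq:bae}
\mathscr I_i=0,\qquad i\in I.
\end{equation}

\begin{thm}\label{thm:xxx}
Let $Q$ be a diagonal matrix, $M_1,\dots,M_\ell$ highest weight $\gl_{m|n}$-modules, and $z_1,\dots,z_\ell\in\C$. If $\bm t$ is an off-diagonal solution of \eqref{eq:bae}, then
\[
\mathscr T_{k,Q}(u)\,\bB(\bm t)v=\mathscr E_k(u)\,\bB(\bm t)v\qquad\text{for all }k\gge1.
\]
\end{thm}
\begin{proof}
Regular functions can be evaluated at off-diagonal points, so this follows from Theorem \ref{thm:tech}.
\end{proof}

No genericity is assumed. The matrix $Q$ may be singular, and the $t_i$ may meet the $z_j$ or differ from each other by $\pm1$. Rescaling $T(u)$ by a scalar function multiplies $\mathscr T_{k,Q}(u)$ and $\mathscr E_k(u)$ by the same factor, so the eigenvalue formula holds equally for the original normalization of $T(u)$.

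\begin{cor}\label{cor:ber}
Suppose that $\mathbf v_1,\dots,\mathbf v_m$ are the even basis vectors. Under the assumptions of Theorem \ref{thm:xxx}, formula \eqref{eq:main} holds.
\end{cor}
\begin{proof}
The product in \eqref{eq:main} expands to $1+\sum_{k\gge1}(-1)^k\mathscr E_k(u)e^{-k\pa_u}$. Compare this with \eqref{eq:ber}.
\end{proof}

\begin{rem}
Theorems \ref{thm:tech} and \ref{thm:xxx} correspond to Theorems 3.3 and 3.5 in the arXiv version of \cite{Lu23}. The Bethe vector in the latter theorem is ours multiplied by $\prod_{a_j=a_i+1}(t_j-t_i)$, which is nonzero at off-diagonal points. Two further points of comparison should be noted.

(1) In \cite[Section 3.4]{Lu23}, the equation $\mathscr I_i=0$ is multiplied by factors that are nonzero at off-diagonal points. For an odd colour $a=a_i$, it is also multiplied by $\prod_{j\ne i,\,a_j=a}(t_i-t_j-\ka_a)$. This last factor cancels in the form of the equation given in the introduction of \cite{Lu23}, and it has to be cancelled. Indeed, take $m=n=1$ and $M=V(z_1)\otimes V(z_2)$ with generic parameters, and let $s_1,s_2$ be the roots of $Q_1\zeta_1-Q_2\zeta_2$. The pair $(s_1,s_1+1)$ solves the uncancelled system and gives a nonzero multiple of $\mathbf v_2\otimes\mathbf v_2$. But the eigenvalue on that vector is the one attached to $(s_1,s_2)$.

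(2) The remainder in \cite[Theorem 3.3]{Lu23} is described by monomials over a fixed denominator. We specify where the $\mathscr U_i$ may have poles, which is what the application needs, and we do not bound the orders of the poles. The shifted factors $u-p-t_i$ must be allowed, since off shell $\mathscr E_k(u)$ itself has such poles.
\end{rem}

\section{Proof of main results}\label{sec:proof}

Whenever $\si'$ appears together with $\si$, $i$, $j$, the letter $i$ immediately precedes $j$ in $\si$, and $\si'$ is obtained by interchanging them. The same convention applies to $\tau'$.

\subsection{A change of basis}
Given an index $\bm b$, sort $\si$ so that $\bm b$ becomes weakly decreasing, without interchanging letters that have equal values. Call the resulting word $\si^{\bm b}$. Define
\[
\Phi_\si=\sum_{\bm b}R_{\si\leftarrow\si^{\bm b}}\,\Pi_{\bm b},\qquad
d_{bc}(x)=\begin{cases}1&\text{if }b>c,\\ 1+\ka_b/x&\text{if }b=c,\\ 1-1/x^2&\text{if }b<c,\end{cases}
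\]
and let $D_{ij}$ be the diagonal operator with entries $d_{b_ib_j}(x_i-x_j)$. The operator $\Phi_\si$ is even and preserves weights.

\begin{lem}\label{lem:Phi}
The following statements hold.
\begin{enumerate}
\item $R_{ij}\Phi_\si=\Phi_{\si'}D_{ij}$.
\item $\Phi_{\si l}-\Phi_\si$ is strictly upper triangular in $V_l$, that is, it involves only $E^{(l)}_{bc}$ with $b<c$.
\item $\det\Phi_\si=1$, and $\Pi_{\bm b}\Phi_\si=\Pi_{\bm b}$ if $\bm b$ is weakly increasing along $\si$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We check the equality after multiplying on the right by $\Pi_{\bm b}$. Put $\tau=\si^{\bm b}$. If $b_i\gge b_j$, then $i$ precedes $j$ in $\tau$, so $R_{ij}R_{\si\leftarrow\tau}=R_{\si'\leftarrow\tau}$. For $b_i>b_j$ we have $(\si')^{\bm b}=\tau$, and we are done. For $b_i=b_j$, the letters $i,j$ are adjacent in $\tau$ and $(\si')^{\bm b}=\tau'$. Then $R_{\si'\leftarrow\tau}=R_{\si'\leftarrow\tau'}R_{ij}$, and $R_{ij}\Pi_{\bm b}=d_{b_ib_i}(x_i-x_j)\Pi_{\bm b}$. For $b_i<b_j$, the first case gives $R_{ji}\Phi_{\si'}\Pi_{\bm b}=\Phi_\si\Pi_{\bm b}$, and we multiply by $R_{ij}$.

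(2) We have $\Phi_{\si l}\Pi_{\bm b}=R_{\si\leftarrow\si^{\bm b}}Z\,\Pi_{\bm b}$, where $Z$ is a product with one factor $R_{li}$ for each $i$ such that $b_i<b_l$. Expand $Z$. The term $1$ gives $\Phi_\si\Pi_{\bm b}$. In any other term, the last flip $P^{(li)}$ to act puts the value $b_i<b_l$ into $V_l$, because $V_i$ has not been touched before. The factor $R_{\si\leftarrow\si^{\bm b}}$ does not act on $V_l$.

(3) Order the indices lexicographically, starting from the last letter. By (2) and induction, $\Phi_\si$ is upper unitriangular. A weakly increasing index is the largest one of its weight.
\end{proof}

In particular, the entries of $\Phi_\si^{\pm1}$ are polynomials in the $(x_i-x_j)^{-1}$.

\subsection{Triangular families}
Let $\mathcal M$ be one of the superspaces $M$, $\End(V^{\wedge k})$, $\End(V^{\wedge k})\otimes M$. Suppose that an even element $X_\si\in\End(V_\si)\otimes\mathcal M$ is given for every word $\si$ in some set of labels, including the empty word. We call $X$ a \emph{triangular family with diagonal $\la$} if
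\begin{itemize}
\item[(T1)] $R_{ij}X_\si=X_{\si'}R_{ij}$;
\item[(T2)] $X_{\si l}-\sum_c\la_c(x_l)E^{(l)}_{cc}X_\si$ is strictly upper triangular in $V_l$.
\end{itemize}
The basic example is $K_\si=T_\si v\in\End(V_\si)\otimes M$. By \eqref{eq:rtt} and \eqref{eq:sing}, it is a triangular family with diagonal $\zeta$. Both conditions are preserved by products, under which the diagonals multiply, and by inverses when these exist.

Put $\wt X_\si=\Phi_\si^{-1}X_\si\Phi_\si$ and
\[
g_{ca}(x)=\frac{d_{c,a+1}(x)}{d_{ca}(x)}=\begin{cases}1+\ka_c/x&\text{if }c=a+1,\\ 1-\ka_c/x&\text{if }c=a,\\ 1&\text{otherwise}.\end{cases}
\]

\begin{lem}\label{lem:local}
Let $X$ be a triangular family with diagonal $\la$. Then $\Pi_{\bm b}\wt X_\si\Pi_{\bm c}=0$ unless $b_l\lle c_l$ for all $l$. If $c_j=b_j+1$ for the letters $j$ of a subword $S$ of $\si$, and $c_l=b_l$ for the other letters, then
\begin{equation}\label{eq:local}
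\Pi_{\bm b}\wt X_\si\Pi_{\bm c}=\Pi_{\bm b}\wt X_S\Pi_{\bm c}\ \prod_{l\notin S}\Big(\la_{b_l}(x_l)\prod_{j\in S,\ j\text{ after }l}g_{b_lb_j}(x_l-x_j)\Big).
\end{equation}
\end{lem}
\begin{proof}
By (T1) and Lemma \ref{lem:Phi}(1), $D_{ij}\wt X_\si=\wt X_{\si'}D_{ij}$. In other words,
\begin{equation}\label{eq:move}
\Pi_{\bm b}\wt X_\si\Pi_{\bm c}=\frac{d_{c_ic_j}(x_i-x_j)}{d_{b_ib_j}(x_i-x_j)}\ \Pi_{\bm b}\wt X_{\si'}\Pi_{\bm c}.
\end{equation}
Use this to move a letter $l$ to the end of the word. By Lemma \ref{lem:Phi}(2), $\wt X$ also satisfies (T2). So the entry vanishes if $b_l>c_l$. If $b_l=c_l$, then $l$ can be deleted at the cost of the factor $\la_{b_l}(x_l)$. In the situation of \eqref{eq:local}, a letter $l\notin S$ picks up $g_{b_lb_j}(x_l-x_j)$ on passing $j\in S$, and $1$ on passing any other letter.
\end{proof}

The only denominators in \eqref{eq:local} are the differences $x_i-x_j$. Hence, for $X=K$, the formula remains valid after the substitution $x_{p'}=u-p+1$.

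For $S\subset I$, put $S^c=I\setminus S$ and
\[
X\br S=\Pi_{\bm a}\wt X_S\Pi_{\bm a^+},
\]
with both indices restricted to $S$. Set $f(S)=\prod_{i\in S,\,j\in S^c}f_{ij}$. If $i<j$ have the same odd colour $a$, let $s_{ij}=s_{ji}=1+\ka_{a+1}/(t_i-t_j)$, and let $s_{ij}=1$ for all other pairs. Set $s(S)=\prod_{i\in S,\,j\in S^c}s_{ij}$, so that $s(S)=s(S^c)$.

\begin{cor}\label{cor:product}
Let $X,X'$ be triangular families on $I$ with diagonals $\la,\la'$, at most one of which involves $M$. Then
\[
(XX')\br I=\sum_{S\subset I}s(S)f(S)\prod_{j\in S^c}\la_{a_j}(t_j)\prod_{i\in S}\la'_{a_i+1}(t_i)\ X\br S\,X'\br{S^c}.
\]
\end{cor}
\begin{proof}
Insert $1=\sum_{\bm b}\Pi_{\bm b}$ between $\wt X_I$ and $\wt X'_I$. By Lemma \ref{lem:local}, a nonzero term has $b_i=a_i+1$ on some subset $S$ and $b_j=a_j$ on $S^c$. Apply \eqref{eq:local} to both factors. A pair $i\in S$, $j\in S^c$ contributes $g_{a_i+1,a_j}(t_i-t_j)$ if $i<j$, and $g_{a_ja_i}(t_j-t_i)$ if $j<i$. As the colours increase weakly along $I$, this equals $s_{ij}f_{ij}$ in both cases.
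\end{proof}

\subsection{Bethe ansatz equation for subsets}
\begin{lem}\label{lem:subset}
Let $S\subset I$, and let $\mu,\nu\in\Z_{\gge0}^N$ satisfy $\mu-\nu=\sum_{i\in S}(\epsilon_{a_i+1}-\epsilon_{a_i})$. Then
\[
\mathscr I_{S,\nu}:=Q^\mu f(S)\prod_{i\in S}\zeta_{a_i+1}(t_i)-Q^\nu f(S^c)\prod_{i\in S}\zeta_{a_i}(t_i)
\]
is a combination of the $\mathscr I_i$, $i\in S$, whose coefficients are polynomials in the $Q_a$, $\zeta_a(t_j)$ and $f_{jl}$.
\end{lem}
\begin{proof}
For a word $\pi$, let $w(\pi)$ be the product of $f_{ij}$ over all pairs such that $i$ comes before $j$ in $\pi$ and at least one of $i,j$ lies in $S$. Suppose that $\pi=(i,\pi_1)$ contains all of $I$, that $i\in S$, and put $a=a_i$. Then
\[
Q_{a+1}\zeta_{a+1}(t_i)\,w(i,\pi_1)-Q_a\zeta_a(t_i)\,w(\pi_1,i)=w(\pi_1)\,\mathscr I_i.
\]
Let $\rho$ be an ordering of $S$ along which the colours decrease weakly. Starting from the word $(\rho,S^c)$, move the letters of $\rho$ one at a time from the front to the back, using this relation at each step. The exponent of each $Q_c$ first rises from $\mu_c$ and then falls to $\nu_c$, so it never becomes negative. We have $w(\rho,S^c)=w(\rho)f(S)$ and $w(S^c,\rho)=w(\rho)f(S^c)$. Therefore $w(\rho)\,\mathscr I_{S,\nu}$ is a combination of the required kind.

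It remains to sum over $\rho$. If $S$ has $n_a$ letters of colour $a$, then $\sum_\rho w(\rho)=\prod_an_a!\ne0$. Indeed, only pairs of the same even colour contribute to $w(\rho)$, and
\[
\sum_{\pi\in S_q}\ \prod_{1\lle i<j\lle q}\Big(1+\frac{\ka}{t_{\pi(i)}-t_{\pi(j)}}\Big)=q!\,.
\]
To see the last identity, note that the left side is a skew-symmetric polynomial of degree at most $\binom q2$ divided by the Vandermonde determinant. So it is a constant, whose value is found by moving the variables far apart.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tech}}

\emph{Step 1: the Bethe vector is a matrix entry.}
The index $\bm a^+$ decreases weakly along $\bar I$, so $\Phi_{\bar I}\Pi_{\bm a^+}=\Pi_{\bm a^+}$. Repeated use of Lemma \ref{lem:Phi}(1) gives
\[
R_{I\leftarrow\bar I}\,\Pi_{\bm a^+}=\Phi_I\Pi_{\bm a^+}\prod_{i<j,\ a_i=a_j}\Big(1+\frac{\ka_{a_i+1}}{t_j-t_i}\Big).
\]
Also $\Pi_{\bm a}\Phi_I^{-1}=\Pi_{\bm a}$ by Lemma \ref{lem:Phi}(3). Thus \eqref{eq:B} says that
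\begin{equation}\label{eq:entry}
K\br I=\pm E^{(1)}_{a_1,a_1+1}\cdots E^{(r)}_{a_r,a_r+1}\otimes\bB(\bm t)v,
\end{equation}
with a sign depending only on the colours.

\medskip\noindent
\emph{Step 2: the exterior power in the new basis.}
Let $L\subset V_\om$ be spanned by the basis vectors with admissible indices. For any word $\si$ in the letters of $I$, formula \eqref{eq:fusion} and Lemma \ref{lem:Phi}(1) give $k!\,\bA\,\Phi_{\bar\om\si}=\Phi_{\om\si}D$. Here $D$ is the diagonal operator on $V_\om$ with entries $\prod_{p<q}d_{c_qc_p}(p-q)$. Only the factors with $q=p+1$ can vanish, and the entry is nonzero exactly when $\bm c$ is admissible. Taking images, we get
\begin{equation}\label{eq:L}
\Phi_{\om\si}(L\otimes V_\si)=V^{\wedge k}\otimes V_\si,\qquad\text{in particular}\qquad\Phi_\om L=V^{\wedge k}.
\end{equation}

\medskip\noindent
\emph{Step 3: the two sides of the eigenvalue equation.}
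Define
\[
G_\si=\Phi_{\om\si}\Phi_\om^{-1}\Phi_\si^{-1},\qquad H_\si=G_\si^{-1}K_{\om\si}.
\]
Both preserve $V^{\wedge k}$ by \eqref{eq:L}, and we restrict them to it. By Lemma \ref{lem:Phi}(1),(2), $G$ is a triangular family on $I$ with diagonal $1$. Hence $H$ is a triangular family with diagonal $\zeta$. The definitions give
\[
\wt G_I\wt H_I=T_\om\wt K_I,\qquad \wt H_I\wt G_I=\Phi_\om\wt K_{\om I}\Phi_\om^{-1}.
\]
From the first equality we obtain
\begin{equation}\label{eq:GH}
\str_\wedge\big(Q_\om(GH)\br I\big)=\mathscr T_{k,Q}(u)\,K\br I.
\end{equation}
In the second, $\Phi_\om$ commutes with $Q_\om$ and maps $L$ onto $V^{\wedge k}$. So $\str_\wedge\big(Q_\om(HG)\br I\big)$ is the supertrace of $Q_\om\Pi_{\bm a}\wt K_{\om I}\Pi_{\bm a^+}$ over $L$. Its diagonal entries are given by \eqref{eq:local} with $\si=\om I$ and $S=I$. Since $\mathscr X^c(x)=Q_c\zeta_c(x)\prod_{j\in I}g_{ca_j}(x-t_j)$, we find
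\begin{equation}\label{eq:HG}
\str_\wedge\big(Q_\om(HG)\br I\big)=\mathscr E_k(u)\,K\br I.
\end{equation}

\medskip\noindent
\emph{Step 4: their difference.}
By Corollary \ref{cor:product},
\begin{align*}
(GH)\br I&=\sum_{S\subset I}s(S)f(S)\prod_{i\in S}\zeta_{a_i+1}(t_i)\ G\br S\,H\br{S^c},\\
(HG)\br I&=\sum_{S\subset I}s(S)f(S^c)\prod_{i\in S}\zeta_{a_i}(t_i)\ H\br{S^c}\,G\br S.
\end{align*}
The elements $G\br S$ and $Q_\om H\br{S^c}$ are even, and $\End(V^{\wedge k})$ is the only tensor factor that they share. Therefore
\[
\str_\wedge\big(Q_\om H\br{S^c}G\br S\big)=\str_\wedge\big(G\br S\,Q_\om H\br{S^c}\big).
\]
Let $\Pi^\nu$ be the projector onto the subspace of weight $\nu$ in $V^{\wedge k}$. Since $\wt G_S$ preserves the total weight, $G\br S$ maps this subspace to the one of weight $\mu=\nu+\sum_{i\in S}(\epsilon_{a_i+1}-\epsilon_{a_i})$. In particular, $G\br S\Pi^\nu=0$ unless $\mu\in\Z^N_{\gge0}$. Subtracting \eqref{eq:HG} from \eqref{eq:GH}, we arrive at
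\begin{equation}\label{eq:offshell}
\big(\mathscr T_{k,Q}(u)-\mathscr E_k(u)\big)K\br I
=\sum_{S,\nu}s(S)\,\mathscr I_{S,\nu}\ \str_\wedge\big(G\br S\,\Pi^\nu H\br{S^c}\big).
\end{equation}
By \eqref{eq:entry} and Lemma \ref{lem:subset}, this is the identity of Theorem \ref{thm:tech}.

\medskip\noindent
\emph{Step 5: regularity.}
It remains to show that $X\br S$ is regular for $X=K,G,H$ and $S\subset I$. By construction, its denominator is built from the factors $t_i-t_j$ and $u-p-t_i$ with $0\lle p<k$. So we must exclude a pole at $t_i=t_j$ for $i,j\in S$ with $a_j\gge a_i+2$. Below, ``pole'' refers to this hyperplane only.

By \eqref{eq:move}, we may replace $S$ by a reordering $\si$ in which $i$ immediately precedes $j$, since the factors that arise have no pole. Write $F=\Phi_{(i,j)}$ and $P=P^{(ij)}$. Then $F^{\pm1}\Pi_{\bm b}=\Pi_{\bm b}$ if $b_i\gge b_j$, and $F^{\pm1}\Pi_{\bm b}=\big(1\pm P/(t_j-t_i)\big)\Pi_{\bm b}$ if $b_i<b_j$.

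We claim that $\Phi_\tau F^{-1}$ has no pole whenever $i$ immediately precedes $j$ in $\tau$. If $b_i\gge b_j$, then $\Phi_\tau\Pi_{\bm b}$ contains no factor $R_{ij}$ or $R_{ji}$, so it has no pole. If $b_i<b_j$, then $\Phi_\tau\Pi_{\bm b}=R_{ji}\Phi_{\tau'}\Pi_{\bm b}$, and so
\[
\Phi_\tau F^{-1}\Pi_{\bm b}=\Phi_{\tau'}\Pi_{\bm b}+\frac{P\Phi_{\tau'}\Pi_{\bm b}-\Phi_\tau P\Pi_{\bm b}}{t_j-t_i}.
\]
By the previous case, $\Phi_{\tau'}\Pi_{\bm b}$ and $\Phi_\tau P\Pi_{\bm b}$ have no pole. The numerator vanishes at $t_i=t_j$, because $P\Phi_{\tau'}P$ is $\Phi_\tau$ with $t_i$ and $t_j$ interchanged. This proves the claim. The inverse of $\Phi_\tau F^{-1}$ has no pole either, as the determinant is $1$.

Now apply the claim with $\tau=\si$ and $\tau=\om\si$ to the formulas
\[
\wt K_\si=\Phi_\si^{-1}K_\si\Phi_\si,\qquad
\wt G_\si=\Phi_\si^{-1}\Phi_{\om\si}\Phi_\om^{-1},\qquad
\wt H_\si=\Phi_\om\Phi_{\om\si}^{-1}K_{\om\si}\Phi_\si.
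\]
It shows that $F\wt X_\si F^{-1}$ has no pole for $X=K,G,H$. We have $\Pi_{\bm a}F=\Pi_{\bm a}$ by Lemma \ref{lem:Phi}(3). Moreover, $\Pi_{\bm a}\wt X_\si P\Pi_{\bm a^+}=0$ by Lemma \ref{lem:local}, because $P$ puts the value $a_i+1<a_j$ into $V_j$. Hence
\[
\Pi_{\bm a}\wt X_\si\Pi_{\bm a^+}=\Pi_{\bm a}F\wt X_\si F^{-1}\Pi_{\bm a^+}
\]
has no pole. This completes the proof of Theorem \ref{thm:tech}.\qed

\end{document}
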